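\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{thm}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\Mrt}{\mathcal M^{\mathrm{rt}}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\bk}{\mathbb K}
\newcommand{\bz}{\mathbb Z}
\newcommand{\cc}{\mathcal C}
\newcommand{\co}{\mathcal O}
\newcommand{\cq}{\mathcal Q}
\newcommand{\gr}{\mathsf G}
\newcommand{\wt}{\widetilde{\Theta}}

\allowdisplaybreaks

\begin{document}

\title{The Stanford--Witten recursion via rational tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Norbury's theorem that the volume polynomials
built from the classes $\Theta_{g,n}$ on $\Mb_{g,n}$ satisfy the recursion
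of Stanford and Witten. The known proof depends on Teleman's classification
of semisimple cohomological field theories. We replace the classification
by an inclusion--exclusion argument with rational tails, which rests on a
dimension count for the universal Picard variety. This expresses
$\Theta_{g,n}$ as a polynomial in $\kappa$ classes in the Chow ring. The
recursion then follows from the Kontsevich--Witten theorem by two
translations of variables.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Mirzakhani \cite{MirSim} found a recursion for the Weil--Petersson volumes
of moduli spaces of bordered hyperbolic surfaces, and deduced from it
\cite{MirWei} the theorem of Kontsevich and Witten on intersection numbers
of $\psi$ classes \cite{Kon,Wit}. Stanford and Witten \cite{SW} obtained an
analogous recursion for super hyperbolic surfaces by an argument in
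supergeometry, which is still heuristic \cite{NorSpi}. Norbury
\cite{NorEnu} formulated their recursion in terms of intersection numbers
on the moduli space $\Mb_{g,n}$ of stable curves and proved it in that form.
The purpose of this paper is to give a simpler proof.

Let $p$ be the map to $\Mb_{g,n}$ from the moduli space of stable spin
curves $(\cc,\theta)$ with $n$ Neveu--Schwarz points, and let $E$ be the
vector bundle with fibre $H^1(\cc,\theta^\vee)$. These are recalled in
Section~\ref{sec:theta}. Following \cite{NorNew,NorEnu}, put
\begin{gather*}
\Theta_{g,n}=(-1)^n2^{g-1+n}p_*c_{2g-2+n}(E),\\
V^\Theta_{g,n}(L_1,\dots,L_n)=\int_{\Mb_{g,n}}\Theta_{g,n}
\exp\Big(2\pi^2\kappa_1+\frac12\sum_{i=1}^nL_i^2\psi_i\Big),
\end{gather*}
and set $V^\Theta_{g,n}=0$ if $g<0$ or $2g-2+n\leq0$. The kernels of the
recursion are
\begin{gather*}
H(x,y)=\frac1{4\pi}\left(\frac1{\cosh\frac{x-y}4}
-\frac1{\cosh\frac{x+y}4}\right),\\
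D(x,y,z)=H(y+z,x),\qquad R(x,y,z)=\tfrac12H(z,x+y)+\tfrac12H(z,x-y).
\end{gather*}

\begin{theorem}[{\cite[Theorem 2]{NorEnu}}]\label{main}
We have $V^\Theta_{1,1}=\frac18$. For all other $(g,n)$ with $n\geq1$ and
$2g-2+n>0$,
\begin{align}\label{volrec}
L_1V^\Theta_{g,n}(L_1,L_A)={}&\frac12\int_0^\infty\!\!\int_0^\infty
xyD(L_1,x,y)P_{g,n+1}(x,y,L_A)\,dx\,dy\\
&+\sum_{j=2}^n\int_0^\infty xR(L_1,L_j,x)
V^\Theta_{g,n-1}(x,L_{A\setminus\{j\}})\,dx,\nonumber
\end{align}
where $A=\{2,\dots,n\}$ and
\[
P_{g,n+1}(x,y,L_A)=V^\Theta_{g-1,n+1}(x,y,L_A)
+\sum_{\substack{g_1+g_2=g\\ I\sqcup J=A}}
V^\Theta_{g_1,|I|+1}(x,L_I)V^\Theta_{g_2,|J|+1}(y,L_J).
\]
These equations determine the polynomials $V^\Theta_{g,n}$, $n\geq 1$,
uniquely.
\end{theorem}

The comparison of $V^\Theta_{g,n}$ with the analytically defined super
volume \cite[Theorem 1]{NorEnu} is a separate statement. We neither use nor
reprove it.

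The difficulty in Theorem~\ref{main} lies in the Virasoro constraints for
the integrals of $\Theta_{g,n}$ against $\psi$ classes. In \cite{NorEnu}
these are taken from the work of Chidambaram, Garcia-Failde and Giacchetto
\cite{CGG}, and are converted into \eqref{volrec} by topological recursion
and a Givental factorisation. The argument of \cite{CGG} deforms
$\Theta_{g,n}$ by adding Ramond points. It then applies Teleman's
classification of semisimple cohomological field theories \cite{Tel}, which
rests on the stable cohomology of mapping class groups. We keep the
deformation and identify it directly.

We work in Chow rings $\CH^*$ with rational coefficients. Let $\gr$ be the
derivation which acts on $\CH^d$ as multiplication by $d$. Write
$f_m:\Mb_{g,n+m}\to\Mb_{g,n}$ for the forgetful map, $f=f_1$, and
$\phi_{\rm irr}$, $\phi_{h,I}$ for the gluing maps onto the boundary
divisors. By a \emph{gluing family} we mean a collection of $S_n$-invariant
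classes $\Omega_{g,n}\in\CH^*(\Mb_{g,n})$, for $n\geq1$ and $2g-2+n>0$,
such that
\begin{equation}\label{glue}
\phi_{\rm irr}^*\Omega_{g,n}=\Omega_{g-1,n+2},\qquad
\phi_{h,I}^*\Omega_{g,n}=\Omega_{h,|I|+1}\otimes\Omega_{g-h,n-|I|+1}.
\end{equation}
We call it \emph{homogeneous} if, for the same range of $(g,n)$,
\begin{equation}\label{hom}
f_*\Omega_{g,n+1}=\big(3(2g-2+n)-2\gr\big)\Omega_{g,n}.
\end{equation}
Kazarian and Norbury \cite{KN} introduced the class
\begin{equation}\label{Kdef}
\bk=\exp\Big(\sum_{i\geq1}s_i\kappa_i\Big),\qquad\text{where}\quad
\exp\Big(-\sum_{i\geq1}s_iz^i\Big)=\sum_{k\geq0}(-1)^k(2k+1)!!\,z^k
\end{equation}
and $\kappa_i=f_*\psi_{n+1}^{i+1}$. Denote its part of degree $d$ by $K_d$.

\begin{theorem}\label{unique}
The class $\bk$ defines the only homogeneous gluing family with
$\Omega_{0,3}=1$.
\end{theorem}

The deformation of $\Theta_{g,n}$ is easily seen to be such a family, which
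gives the following.

\begin{theorem}\label{thetakappa}
For $n\geq1$ and $2g-2+n>0$ we have, in $\CH^*(\Mb_{g,n})$,
\[
K_{2g-2+n}=\Theta_{g,n},\qquad K_d=0\quad\text{for }d>2g-2+n.
\]
\end{theorem}

Theorem~\ref{thetakappa} was conjectured in cohomology in \cite{KN} and
proven in cohomology in \cite[Corollary C]{CGG}. Genlik and Janda \cite{GJ}
lifted the vanishing statement to the Chow ring by analysing limits of
Givental graph sums.

What is new here is the proof of Theorem~\ref{unique}, and specifically
Lemma~\ref{pullback}. It shows that, in the lowest genus where two gluing
families differ, the discrepancy is compatible with pull-back by $f$,
provided this genus is positive. Homogeneity then forces the discrepancy to
vanish. The lemma was suggested by two known facts: the contractibility of
the space of non-empty finite subsets of a curve \cite[\S3.4]{BD}, and the
theorem of Voevodsky and Voisin that algebraically trivial cycles are
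nilpotent under exterior products \cite{Voe,Voi}. Neither is needed in the
proof.

Apart from standard facts about stable curves and spin curves, we quote
three results: Keel's description of $\CH^*(\Mb_{0,n})$, the
Kaufmann--Manin--Zagier formula for $\kappa$ classes, and the
Kontsevich--Witten theorem. None of them concerns $\Theta_{g,n}$, and the
last two are also used in \cite{NorEnu}. Every property of $\Theta_{g,n}$
and $\bk$ that we need is proven below.

\medskip

\emph{Outline:} Section~\ref{sec:theta} constructs the deformation of
$\Theta_{g,n}$. Section~\ref{sec:tails} proves Theorems~\ref{unique} and
\ref{thetakappa}. Section~\ref{sec:vir} derives the Virasoro constraints by
the method of \cite{KN}, and Section~\ref{sec:rec} rewrites them as
\eqref{volrec}.

\section{The classes \texorpdfstring{$\Theta_{g,n}$}{Theta} and Ramond points}
\label{sec:theta}

The constructions of this section are due to Norbury \cite{NorNew} and,
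in the presence of Ramond points, to Chidambaram, Garcia-Failde and
Giacchetto \cite{CGG}.

\subsection{Spin curves}
Let $\cc$ be a stable twisted curve with isotropy group $\bz_2$ at its nodes
and labeled points. A spin structure is a line bundle $\theta$ on $\cc$
with an isomorphism $\theta^2\cong\omega_\cc^{\log}$. A node or labeled
point is \emph{Neveu--Schwarz} (NS) if $\bz_2$ acts non-trivially on the
fibre of $\theta$, and \emph{Ramond} otherwise. Let
\[
p:\Mb^{\rm spin}_{g,n|m}\to\Mb_{g,n+m}
\]
be the moduli stack of spin curves with $n$ NS and $m$ Ramond labeled
points. We recall its structure from \cite{AJ,Chi}. It is empty for odd $m$.
For even $m$ it is proper and \'etale over the stack of twisted curves, and
each fibre consists of $2^{2g}$ spin structures with automorphism group
$\{\pm1\}$. The map from the stack of twisted curves to $\Mb_{g,n+m}$ has
degree one and is an isomorphism on coarse spaces.

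Let $m=2k$. The bundle $\theta^\vee$ has negative degree on each component
of $\cc$, so it has no sections. Hence the spaces
$E_\theta=H^1(\cc,\theta^\vee)$ form a vector bundle $E$, whose rank is
$r=2g-2+n+k$ by Riemann--Roch. Define
\[
\Theta_{g,n|2k}=2^{g-1+n+k}p_*c_r(E^\vee)\in\CH^r(\Mb_{g,n+2k}),
\]
and $\Theta_{g,n|m}=0$ for odd $m$. Thus $\Theta_{g,n|0}=\Theta_{g,n}$.

An identity between rational Chow classes can be checked after pull-back by
a proper, surjective, generically finite map from a smooth variety. So we
may always work over a base on which the twisted curves and all their spin
structures are defined. Over such a base the definition reads
\begin{equation}\label{average}
\Theta_{g,n|2k}=2^{r-g}\sum_\theta c_r(E_\theta^\vee),
\end{equation}
where the sum is over the $2^{2g}$ spin structures.

\begin{lemma}\label{thetaprop}
\leavevmode
\begin{enumerate}
\item[(a)] The pull-back of $\Theta_{g,n|m}$ by a gluing map is the class
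$\Theta$ of the curve normalised at the node, with both new points NS. For a
separating node this means the tensor product of the classes of the two
sides.
\item[(b)] If $f$ forgets the NS point $n+1$ and $2g-2+n+m>0$, then
\[
\Theta_{g,n+1|m}=\psi_{n+1}\,f^*\Theta_{g,n|m}.
\]
In particular $f_*\Theta_{g,n+1|m}=(2g-2+n+m)\Theta_{g,n|m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\nu$ be the normalisation at the node $q$. The sequence
$0\to\theta^\vee\to\nu_*\nu^*\theta^\vee\to\theta^\vee|_q\to0$ gives
\[
0\to(\theta^\vee|_q)^{\bz_2}\to E_\theta\to E_{\nu^*\theta}\to0.
\]
If $q$ is Ramond, the first term is a line bundle whose square is
trivialised by the residue. Then $c_r(E^\vee_\theta)=0$, and $\theta$ does
not contribute to \eqref{average}. If $q$ is NS, then
$E_\theta\cong E_{\nu^*\theta}$.

A spin structure on the normalisation which is NS at both new points can be
glued in two ways, differing by a sign. For a separating node the two
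results are isomorphic, through the automorphism $-1$ on one side, and the
factor $2^{r-g}$ is the product of the factors of the two sides. For a
non-separating node the two results are distinct, and
$2\cdot2^{r-g}=2^{r-(g-1)}$. In both cases \eqref{average} gives the claim.

(b) Let $q$ be the point $n+1$, and remove the orbifold structure at $q$.
Spin structures $\theta'$ which are NS at $q$ correspond bijectively to
square roots $\theta$ of the log canonical bundle with $q$ omitted. Under
this correspondence the sheaf of invariant sections of $\theta'^\vee$ is
$\theta^\vee(-q)$. Stabilising the curve after forgetting $q$ contracts at
most one rational component. Pull-back by this contraction preserves the log
canonical bundle and the cohomology of line bundles, and it identifies the
spin structures of the stabilised curve with the $2^{2g}$ roots $\theta$.
So $0\to\theta^\vee(-q)\to\theta^\vee\to\theta^\vee|_q\to0$ gives
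\[
0\to\theta^\vee|_q\to E_{\theta'}\to f^*E_\theta\to0.
\]
We have $c_1(\theta|_q)=\frac12\psi_{n+1}$, and the factor $2^{r-g}$ doubles
when the rank increases by one. This proves the first formula. The second
follows because $\psi_{n+1}$ has degree $2g-2+n+m$ on the fibres of $f$.
\end{proof}

\subsection{The deformation}
\begin{definition}
For $n\geq1$ and $2g-2+n>0$, forget the Ramond points to define
\[
\wt_{g,n}=\sum_{m\geq0}\frac1{m!}(f_m)_*\Theta_{g,n|m}\in\CH^*(\Mb_{g,n}).
\]
\end{definition}
The term with $m=2k$ has degree $2g-2+n-k$. Hence the sum is finite and
\begin{equation}\label{top}
\wt_{g,n}=\Theta_{g,n}+\text{terms of degree less than }2g-2+n.
\end{equation}

\begin{proposition}\label{deform}
The classes $\wt_{g,n}$ form a homogeneous gluing family, and
$\wt_{0,3}=1$.
\end{proposition}

\begin{proof}
Symmetry is clear. The map $f_m$ is flat and proper, so $(f_m)_*$ commutes
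with base change by a gluing map. The fibre product is generically reduced.
It has one component for each distribution of the $m$ extra points among the
connected components of the normalised curve, and the corresponding product
of moduli spaces maps birationally onto that component. Now apply
Lemma~\ref{thetaprop}(a). This gives \eqref{glue} for $\phi_{\rm irr}$ at
once. It also gives \eqref{glue} for $\phi_{h,I}$, since there are
$m!/(m_1!\,m_2!)$ distributions with $m_1$ points on the first side and
$m_2$ on the second.

Put $\chi=2g-2+n$. By Lemma~\ref{thetaprop}(b), $f_*$ sends the term $m=2k$
of $\wt_{g,n+1}$ to $\chi+2k$ times the same term of $\wt_{g,n}$. That term
has degree $\chi-k$, and $\chi+2k=3\chi-2(\chi-k)$. This is \eqref{hom}.

Finally, $\Theta_{0,1|2}=1$ by \eqref{average}, since $g=r=0$. Only $m=2$
contributes to $\wt_{0,3}$, and two applications of
Lemma~\ref{thetaprop}(b) give
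\[
\wt_{0,3}=\frac12\int_{\Mb_{0,5}}\Theta_{0,3|2}=\frac12\cdot2\cdot1=1.
\qedhere
\]
\end{proof}

\section{Rational tails and uniqueness}\label{sec:tails}

\subsection{A relation on curves with rational tails}
Fix $g\geq1$ and a finite set $N$ of labels. For $J\subset N$ with
$|J|\geq2$, let
\[
\delta_J\cong\Mb_{g,N/J}\times\Mb_{0,|J|+1}
\]
be the divisor in $\Mb_{g,N}$ where the points of $J$ lie on a rational
tail. Here $N/J$ is the set $N$ with $J$ collapsed to one element, which
labels the node. Let $\Mrt_{g,N}$ be the complement of all the boundary
divisors that are not of this form. For $i\neq j$ put
\[
d_{i,j}=\sum_{J\supset\{i,j\}}[\delta_J].
\]
This is the pull-back of $[\delta_{\{i,j\}}]$ from $\Mb_{g,\{i,j\}}$.
Contracting the tails gives a family of smooth genus $g$ curves over
$\Mrt_{g,N}$, with sections $\sigma_i$ that may meet. On $\Mrt_{g,N}$ we
have $d_{i,j}=c_1(\sigma_j^*\co(\sigma_i))$, because $\delta_{\{i,j\}}$ is
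the diagonal in $\Mrt_{g,\{i,j\}}$.

\begin{lemma}\label{nil}
Let $i,j\in N$ be distinct, and let $X\subset N\setminus\{i,j\}$ have $4g$
elements. Then
\[
\prod_{x\in X}(d_{x,i}-d_{x,j})=0\quad\text{in }\CH^*(\Mrt_{g,N}).
\]
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the stack of smooth genus $g$ curves with two points
$\sigma_i,\sigma_j$, possibly equal, and a line bundle $\mathcal L$
trivialised at $\sigma_j$. Its components, one for each degree of
$\mathcal L$, are smooth Deligne--Mumford stacks of dimension
$(3g-1)+g=4g-1$. Hence $\xi=c_1(\sigma_i^*\mathcal L)$ satisfies
$\xi^{4g}=0$.

Given integers $u_x$, take the line bundle $\co(\sum_xu_x\sigma_x)$ and
tensor it with the inverse of its restriction along $\sigma_j$. This defines
a map $\Mrt_{g,N}\to\mathcal P$ which pulls $\xi$ back to
$\sum_xu_x(d_{x,i}-d_{x,j})$. Therefore
\[
\Big(\sum_{x\in X}u_x(d_{x,i}-d_{x,j})\Big)^{4g}=0
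\]
for all integers $u_x$, and so identically as a polynomial in the $u_x$.
Take the coefficient of $\prod_xu_x$.
\end{proof}

\begin{lemma}\label{pullback}
Fix $g\geq1$. Let $\Delta_n\in\CH^*(\Mb_{g,n})$, $n\geq1$, be
$S_n$-invariant classes such that
\begin{enumerate}
\item[(i)] $\Delta_n$ restricts to $\Delta_{n-|J|+1}\otimes1$ on each
$\delta_J$;
\item[(ii)] $\Delta_n$ pulls back to zero under $\phi_{\rm irr}$, and under
$\phi_{h,I}$ for $0<h<g$.
\end{enumerate}
Then $\Delta_{n+1}=f^*\Delta_n$ for all $n\geq1$.
\end{lemma}

\begin{proof}
Let $N=\{1,\dots,n+1\}\sqcup X$ with $|X|=4g$. For non-empty $T\subset N$,
let $\Delta_T$ be the pull-back of $\Delta_{|T|}$ under
$\Mb_{g,N}\to\Mb_{g,T}$.

The restriction of $\Delta_T$ to $\delta_J$ is $\Delta_{\overline T}\otimes1$,
where $\overline T$ is the image of $T$ in $N/J$. For $|T\cap J|\geq2$ this
follows from (i). For $|T\cap J|\leq1$ it holds because the map to
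$\Mb_{g,T}$ contracts the tail. If $i,j\in J$, then $T\cup\{i\}$ and
$T\cup\{j\}$ have the same image in $N/J$. Summing over such $J$ gives
\begin{equation}\label{move}
d_{i,j}\,\Delta_{T\cup\{i\}}=d_{i,j}\,\Delta_{T\cup\{j\}}
\qquad\text{for all }T\subset N.
\end{equation}

Now consider
\[
\gamma=\prod_{x\in X}(d_{x,1}-d_{x,n+1})=\sum_{Y\subset X}(-1)^{|Y|}\gamma_Y,
\qquad
\gamma_Y=\prod_{x\in X\setminus Y}d_{x,1}\prod_{x\in Y}d_{x,n+1}.
\]
By Lemma~\ref{nil} and the excision sequence for Chow groups, $\gamma$ is a
sum of push-forwards under gluing maps of the kinds listed in (ii). The
composite of such a map with $\Mb_{g,N}\to\Mb_{g,T}$ factors through a
gluing map of the same kind, so it pulls $\Delta_{|T|}$ back to zero. Hence
\begin{equation}\label{zero}
\gamma\cdot\Delta_{\{1,\dots,n\}\cup X}=0.
\end{equation}

In the presence of the factor $\gamma_Y$, equation \eqref{move} allows us to
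replace each $x\in X\setminus Y$ by $1$, and each $x\in Y$ by $n+1$, in the
index set of $\Delta$. Thus
\[
\gamma_Y\cdot\Delta_{\{1,\dots,n\}\cup X}=
\begin{cases}
\gamma_Y\cdot\Delta_{\{1,\dots,n\}},&Y=\varnothing,\\
\gamma_Y\cdot\Delta_{\{1,\dots,n+1\}},&Y\neq\varnothing.
\end{cases}
\]
The push-forward of $\gamma_Y$ to $\Mb_{g,n+1}$ is $1$. Indeed, when one
point $x$ is forgotten, the factor involving $x$ has degree one on the
fibres and the other factors are pull-backs. Pushing \eqref{zero} forward to
$\Mb_{g,n+1}$ therefore gives
\[
0=f^*\Delta_n+\sum_{Y\neq\varnothing}(-1)^{|Y|}\Delta_{n+1}
=f^*\Delta_n-\Delta_{n+1}.\qedhere
\]
\end{proof}

\subsection{Homogeneous gluing families}

\begin{proof}[{\bf Proof of Theorem~\ref{unique}}]
We first check that $\bk$ has the required properties; compare \cite{KN}.
The classes $\kappa_i$ are additive under gluing maps and satisfy
$\kappa_i=f^*\kappa_i+\psi_{n+1}^i$, see \cite{AC}. So $\bk$ is a gluing
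family with $\bk_{0,3}=1$, and
\[
\bk_{g,n+1}=f^*\bk_{g,n}\,/\,b(\psi_{n+1}),\qquad
b(z)=\sum_{k\geq0}(-1)^k(2k+1)!!\,z^k.
\]
Comparing coefficients gives $1=b+3zb+2z^2b'$. Divide by $b$ and use
\eqref{Kdef} to get
\[
1/b(z)=1+3z-2\sum_{i\geq1}is_iz^{i+1}.
\]
Hence $f_*\bk_{g,n+1}=(3\kappa_0-2\sum_iis_i\kappa_i)\bk_{g,n}$. This is
\eqref{hom}, because $\kappa_0=2g-2+n$ and
$\gr\bk=(\sum_iis_i\kappa_i)\bk$.

Now let $\Omega$ be any homogeneous gluing family with $\Omega_{0,3}=1$. We
prove $\Omega_{g,n}=\bk_{g,n}$ by induction on $g$.

For $g=0$ we use induction on $n$. Let $n\geq4$. By \eqref{glue}, the class
$\Omega_{0,n}-\bk_{0,n}$ vanishes on every boundary divisor. By Keel
\cite{Kee}, $\CH^*(\Mb_{0,n})$ is isomorphic to the cohomology ring and is
generated by the boundary divisors. Poincar\'e duality then shows that
$\Omega_{0,n}-\bk_{0,n}$ is a multiple of the class of a point. Its
push-forward to $\Mb_{0,n-1}$ vanishes by \eqref{hom}, so it is zero.

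Let $g\geq1$. The class $\bk$ is invertible, and $\Omega/\bk$ is a gluing
family which equals $1$ in genus less than $g$. So the classes
$\Delta_n=\Omega_{g,n}/\bk_{g,n}-1$ satisfy (i) and (ii) of
Lemma~\ref{pullback}, and $\Delta_{n+1}=f^*\Delta_n$. Put $\chi=2g-2+n$ and
apply \eqref{hom}, first to $\Omega-\bk$ and then to $\bk$:
\[
(3\chi-2\gr)(\bk_{g,n}\Delta_n)=f_*(\bk_{g,n+1}\,f^*\Delta_n)
=\Delta_n\,(3\chi-2\gr)\bk_{g,n}.
\]
Since $\gr$ is a derivation, this says $\bk_{g,n}\,\gr\Delta_n=0$. Thus
$\Delta_n$ is a constant, and the constant is zero because
$\phi_{\rm irr}^*\Delta_n=0$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thetakappa}}]
Proposition~\ref{deform} and Theorem~\ref{unique} give
$\wt_{g,n}=\bk_{g,n}$. Now use \eqref{top}.
\end{proof}

\section{Virasoro constraints}\label{sec:vir}

To a family of classes $\Omega_{g,n}$ associate the series
\[
F^\Omega=\sum_{\substack{g\geq0,\ n\geq1\\2g-2+n>0}}\frac{\hbar^{g-1}}{n!}
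\sum_{k_1,\dots,k_n\geq0}\int_{\Mb_{g,n}}\Omega_{g,n}
\prod_{i=1}^n\psi_i^{k_i}t_{k_i}.
\]
Put $\partial_k=(2k+1)!!\,\partial/\partial t_k$ for $k\geq0$, with
$\partial_{-1}=0$ and $(-1)!!=1$. For $m\geq-1$ define
\begin{align*}
\cq_m(F)={}&\frac\hbar2\sum_{\substack{i+j=m-1\\ i,j\geq0}}
\big(\partial_i\partial_jF+\partial_iF\,\partial_jF\big)
+\sum_{i\geq0}\frac{t_i}{(2i-1)!!}\,\partial_{m+i}F\\
&+\frac18\delta_{m,0}+\frac{t_0^2}{2\hbar}\delta_{m,-1}.
\end{align*}
We use the Kontsevich--Witten theorem in the form given in \cite{DVV}.

\begin{thm}[\cite{Kon,Wit}]\label{KW}
The series $F^1$ of the family $\Omega_{g,n}=1$ satisfies
$\cq_m(F^1)=\partial_{m+1}F^1$ for all $m\geq-1$.
\end{thm}

\subsection{Translation}
For arbitrary constants $a_i$, let
\[
\Lambda=\exp\Big(\sum_{i\geq1}a_i\kappa_i\Big),\qquad
c(z)=\exp\Big(-\sum_{i\geq1}a_iz^i\Big)=1+\sum_{i\geq1}c_iz^i.
\]
The formula of Kaufmann, Manin and Zagier \cite{KMZ}, see also \cite{MZ},
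states that on $\Mb_{g,n}$
\begin{equation}\label{KMZ}
\Lambda=\sum_{\ell\geq0}\frac1{\ell!}(f_\ell)_*
\prod_{j=n+1}^{n+\ell}\psi_j\big(1-c(\psi_j)\big).
\end{equation}
Write $\Psi=\psi_{n+1}\cdots\psi_{n+\ell}$. Iterating the relation
$\psi_{n+1}f^*\psi_i=\psi_{n+1}\psi_i$ and Lemma~\ref{thetaprop}(b) gives
\[
\Psi\,f_\ell^*\psi_i=\Psi\,\psi_i\quad(i\leq n),\qquad
\Psi\,f_\ell^*\Theta_{g,n}=\Theta_{g,n+\ell}.
\]
Insert \eqref{KMZ} into $F^\Lambda$ and $F^{\Theta\Lambda}$. The projection
formula and Taylor's formula then show that, up to terms independent of $t$,
\begin{align}
F^\Lambda(t)&=F^1(t_0,\,t_1,\,t_2-c_1,\,t_3-c_2,\dots),\label{shift1}\\
F^{\Theta\Lambda}(t)&=F^\Theta(t_0,\,t_1-c_1,\,t_2-c_2,\dots).\label{shift2}
\end{align}
For dimension reasons, each coefficient on the right is a finite sum, and no
terms with $g=0$ and $n\leq2$ arise. These translations are due to Manin and
Zograf \cite{MZ} and to Norbury \cite{NorEnu}, respectively.

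Suppose that $G(t)=F(t-v)$ up to a constant, where $v_0=0$. Directly from
the definition of $\cq_m$,
\begin{equation}\label{shiftQ}
\cq_m(G)(t)=\cq_m(F)(t-v)+\sum_{i\geq1}\frac{v_i}{(2i-1)!!}\,
\partial_{m+i}G(t).
\end{equation}

\subsection{Constraints for \texorpdfstring{$\Theta_{g,n}$}{Theta}}
The cancellation in the next proof was found by Kazarian and Norbury
\cite{KN}.

\begin{proposition}\label{virtheta}
We have $\cq_m(F^\Theta)=\partial_mF^\Theta$ for all $m\geq0$.
\end{proposition}

\begin{proof}
Apply \eqref{shift1} to $\Lambda=\bk$. The translation has $v_1=0$ and
$v_i=(-1)^{i-1}(2i-1)!!$ for $i\geq2$. So Theorem~\ref{KW} and
\eqref{shiftQ} give
\[
\cq_m(F^\bk)=\sum_{i\geq1}(-1)^{i-1}\partial_{m+i}F^\bk,\qquad m\geq-1.
\]
The sum of two consecutive equations telescopes:
\begin{equation}\label{virK}
\cq_m(F^\bk)+\cq_{m-1}(F^\bk)=\partial_mF^\bk,\qquad m\geq0.
\end{equation}

Give $t_k$ weight $k$ and $\hbar$ weight $-1$. The class $K_d$ on
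$\Mb_{g,n}$ contributes to $F^\bk$ in weight
\[
(3g-3+n-d)-(g-1)=2g-2+n-d.
\]
By Theorem~\ref{thetakappa}, $F^\bk$ is therefore the sum of $F^\Theta$,
which has weight $0$, and terms of positive weight. It follows that
$\cq_m(F^\bk)$ is the sum of $\cq_m(F^\Theta)$, which has weight $-m$, and
terms of greater weight. Likewise every term of $\cq_{m-1}(F^\bk)$ has
weight at least $1-m$. The part of \eqref{virK} of weight $-m$ is the
required equation.
\end{proof}

These are the constraints that characterise the Br\'ezin--Gross--Witten tau
function \cite{GN}. So we have also recovered the theorem of \cite{CGG} that
$\exp F^\Theta$ is that tau function, although we do not need it.

Now let $F=F^{\Theta\exp(2\pi^2\kappa_1)}$. In \eqref{shift2} the
translation is $v_i=(-2\pi^2)^i/i!$ for $i\geq1$. Since
$2^i\,i!\,(2i-1)!!=(2i)!$, Proposition~\ref{virtheta} and \eqref{shiftQ}
give
\begin{equation}\label{virV}
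\sum_{i\geq0}\frac{(-1)^i(2\pi)^{2i}}{(2i)!}\,\partial_{m+i}F=\cq_m(F),
\qquad m\geq0.
\end{equation}

\section{Recursion for the volumes}\label{sec:rec}

It remains to rewrite \eqref{virV}. Calculations of this kind go back to
Mulase and Safnuk \cite{MS} for Mirzakhani's recursion; see \cite{HLX} for
the super case.

\subsection{The kernel}
The power series $\cos(2\pi\frac{d}{dL})$ and $\sec(2\pi\frac{d}{dL})$ define
mutually inverse operators on polynomials in $L$. The following lemma is an
operator form of the calculation of the moments of $H$ in \cite{NorEnu}.

\begin{lemma}\label{kernel}
For every odd polynomial $W$ and all real $L$,
\[
\int_0^\infty H(x,L)W(x)\,dx=\sec\Big(2\pi\frac d{dL}\Big)W(L).
\]
\end{lemma}

\begin{proof}
Substitute $x\mapsto-x$ in the second term of $H$. Since $W$ is odd, the
integral becomes
\[
\frac1{4\pi}\int_{-\infty}^\infty\frac{W(x)\,dx}{\cosh\frac{x-L}4}
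=\frac1{4\pi}\int_{-\infty}^\infty\frac{W(L+u)\,du}{\cosh\frac u4}.
\]
Now use $W(L+u)=\exp(u\frac d{dL})W(L)$ and the Taylor expansion in $z$ of
the classical integral
\[
\frac1{4\pi}\int_{-\infty}^\infty\frac{e^{zu}\,du}{\cosh\frac u4}
=\frac1{\cos2\pi z},\qquad|z|<\tfrac14.\qedhere
\]
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{main}}]
Put
\[
e_m(L)=\frac{L^{2m+1}}{(2m+1)!},\qquad
\nabla_L=\sum_{k\geq0}\frac{L^{2k}}{2^kk!}\frac\partial{\partial t_k},
\qquad\text{so that}\quad L\nabla_L=\sum_{m\geq0}e_m(L)\partial_m.
\]
By definition, $V^\Theta_{g,n}$ is the coefficient of $\hbar^{g-1}$ in
$\nabla_{L_1}\cdots\nabla_{L_n}F|_{t=0}$. We have the elementary identities
\begin{align*}
\sum_{m+i=k}\frac{(-1)^i(2\pi)^{2i}}{(2i)!}\,e_m(L)
&=\cos\Big(2\pi\frac d{dL}\Big)e_k(L),\\
e_{i+j+1}(L)&=\int_0^Le_i(x)\,e_j(L-x)\,dx,\\
\sum_{m+i=k}e_m(L)\,\frac{\nabla_{L'}(t_i)}{(2i-1)!!}
&=\tfrac12\big(e_k(L+L')+e_k(L-L')\big).
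\end{align*}
The second is the beta integral. The third is the binomial theorem, since
$\nabla_{L'}(t_i)/(2i-1)!!=(L')^{2i}/(2i)!$.

Multiply \eqref{virV} by $e_m(L_1)$ and sum over $m\geq0$. Then apply
$\nabla_{L_2}\cdots\nabla_{L_n}$, set $t=0$, and take the coefficient of
$\hbar^{g-1}$. The three identities evaluate, in order, the left side of
\eqref{virV} and the two sums in $\cq_m(F)$. The result is
\begin{align}\label{cosrec}
\cos\Big(2\pi\frac\partial{\partial L_1}\Big)\big(L_1V^\Theta_{g,n}\big)
={}&\frac12U(L_1)+\frac12\sum_{j=2}^n\big(W_j(L_1+L_j)+W_j(L_1-L_j)\big)\\
&+\frac{L_1}8\,\delta_{g,1}\delta_{n,1},\nonumber
\end{align}
where
\begin{align*}
U(u)&=\int_0^ux(u-x)P_{g,n+1}(x,u-x,L_A)\,dx,\\
W_j(x)&=xV^\Theta_{g,n-1}(x,L_{A\setminus\{j\}}).
\end{align*}
The volumes are even in each variable, so $U$ and $W_j$ are odd polynomials.

Apply $\sec(2\pi\,\partial/\partial L_1)$ to \eqref{cosrec}. This operator
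fixes the polynomial $L_1$ and commutes with translation of $L_1$. For
$(g,n)=(1,1)$ we have $U=0$, and we get $V^\Theta_{1,1}=\frac18$. In all
other cases Lemma~\ref{kernel} gives
\begin{align*}
L_1V^\Theta_{g,n}={}&\frac12\int_0^\infty H(u,L_1)U(u)\,du\\
&+\frac12\sum_{j=2}^n\int_0^\infty
\big(H(x,L_1+L_j)+H(x,L_1-L_j)\big)W_j(x)\,dx.
\end{align*}
The integrals converge absolutely, because $H$ decays exponentially in its
first argument. Substituting $u=x+y$ in the first term gives \eqref{volrec}.

Every non-zero volume on the right of \eqref{volrec} has a smaller value of
$2g-2+n$ than the volume on the left. This proves uniqueness.
\end{proof}

\subsection{Calculations}
We check the normalisations in low genus. On $\Mb_{1,1}$,
Theorem~\ref{thetakappa} gives $\Theta_{1,1}=3\kappa_1=3\psi_1$, the value
computed in \cite{NorNew} by Grothendieck--Riemann--Roch. Equation
\eqref{cosrec} gives $V^\Theta_{1,2}=\frac18$, so that
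$P_{2,2}=\frac18+\frac1{64}=\frac9{64}$. Then
\[
\cos\Big(2\pi\frac d{dL}\Big)\big(LV^\Theta_{2,1}\big)=\frac3{256}L^3,
\qquad\text{so}\qquad V^\Theta_{2,1}(L)=\frac3{256}(L^2+12\pi^2),
\]
in agreement with \cite{NorEnu}.

\section{Conclusion}

Spin geometry enters this proof only through the two exact sequences of
Lemma~\ref{thetaprop}. They show that $\wt_{g,n}$ is a homogeneous gluing
family, and the relation of Lemma~\ref{nil} leaves room for only one such
family with $\Omega_{0,3}=1$. The recursive structure itself is inherited
from the Kontsevich--Witten theorem. It remains a natural problem to obtain
\eqref{volrec} without that theorem, as a rigorous version of the argument
of Stanford and Witten would do.

\begin{thebibliography}{99}

\bibitem{AJ} D. Abramovich and T. Jarvis,
\emph{Moduli of twisted spin curves},
Proc. Amer. Math. Soc. \textbf{131} (2003), 685--699.

\bibitem{AC} E. Arbarello and M. Cornalba,
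\emph{Combinatorial and algebro-geometric cohomology classes on the moduli
spaces of curves}, J. Algebraic Geom. \textbf{5} (1996), 705--749.

\bibitem{BD} A. Beilinson and V. Drinfeld,
\emph{Chiral algebras}, Amer. Math. Soc. Colloq. Publ. \textbf{51}, 2004.

\bibitem{CGG} N. K. Chidambaram, E. Garcia-Failde and A. Giacchetto,
\emph{Relations on $\Mb_{g,n}$ and the negative $r$-spin Witten conjecture},
arXiv:2205.15621.

\bibitem{Chi} A. Chiodo,
\emph{Stable twisted curves and their $r$-spin structures},
Ann. Inst. Fourier \textbf{58} (2008), 1635--1689.

\bibitem{DVV} R. Dijkgraaf, H. Verlinde and E. Verlinde,
\emph{Loop equations and Virasoro constraints in non-perturbative
two-dimensional quantum gravity},
Nuclear Phys. B \textbf{348} (1991), 435--456.

\bibitem{GJ} D. Genlik and F. Janda,
\emph{From $3$-spin to negative $r$-spin: limits of cohomological field
theories and tautological relations}, arXiv:2609.36509.

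\bibitem{GN} D. Gross and M. Newman,
\emph{Unitary and Hermitian matrices in an external field II},
Nuclear Phys. B \textbf{380} (1992), 168--180.

\bibitem{HLX} X. Huang, K. Liu and H. Xu,
\emph{Higher Weil--Petersson volumes of the moduli space of super Riemann
surfaces}, arXiv:2501.05806.

\bibitem{KMZ} R. Kaufmann, Yu. Manin and D. Zagier,
\emph{Higher Weil--Petersson volumes of moduli spaces of stable $n$-pointed
curves}, Comm. Math. Phys. \textbf{181} (1996), 763--787.

\bibitem{KN} M. Kazarian and P. Norbury,
\emph{Polynomial relations among kappa classes on the moduli space of
curves}, arXiv:2112.11672.

\bibitem{Kee} S. Keel,
\emph{Intersection theory of moduli space of stable $n$-pointed curves of
genus zero}, Trans. Amer. Math. Soc. \textbf{330} (1992), 545--574.

\bibitem{Kon} M. Kontsevich,
\emph{Intersection theory on the moduli space of curves and the matrix Airy
function}, Comm. Math. Phys. \textbf{147} (1992), 1--23.

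\bibitem{MZ} Yu. Manin and P. Zograf,
\emph{Invertible cohomological field theories and Weil--Petersson volumes},
Ann. Inst. Fourier \textbf{50} (2000), 519--535.

\bibitem{MirSim} M. Mirzakhani,
\emph{Simple geodesics and Weil--Petersson volumes of moduli spaces of
bordered Riemann surfaces}, Invent. Math. \textbf{167} (2007), 179--222.

\bibitem{MirWei} M. Mirzakhani,
\emph{Weil--Petersson volumes and intersection theory on the moduli space of
curves}, J. Amer. Math. Soc. \textbf{20} (2007), 1--23.

\bibitem{MS} M. Mulase and B. Safnuk,
\emph{Mirzakhani's recursion relations, Virasoro constraints and the KdV
hierarchy}, Indian J. Math. \textbf{50} (2008).

\bibitem{NorNew} P. Norbury,
\emph{A new cohomology class on the moduli space of curves},
arXiv:1712.03662.

\bibitem{NorEnu} P. Norbury,
\emph{Enumerative geometry via the moduli space of super Riemann surfaces},
arXiv:2005.04378.

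\bibitem{NorSpi} P. Norbury,
\emph{Spin structures and measures on the moduli space of curves},
arXiv:2608.25237.

\bibitem{SW} D. Stanford and E. Witten,
\emph{JT gravity and the ensembles of random matrix theory},
Adv. Theor. Math. Phys. \textbf{24} (2020), 1475--1680.

\bibitem{Tel} C. Teleman,
\emph{The structure of 2D semi-simple field theories},
Invent. Math. \textbf{188} (2012), 525--588.

\bibitem{Voe} V. Voevodsky,
\emph{A nilpotence theorem for cycles algebraically equivalent to zero},
Internat. Math. Res. Notices (1995), no.~4, 187--198.

\bibitem{Voi} C. Voisin,
\emph{Remarks on zero-cycles of self-products of varieties}, in
Moduli of vector bundles, Lecture Notes in Pure and Appl. Math.
\textbf{179}, Dekker, 1996, 265--285.

\bibitem{Wit} E. Witten,
\emph{Two-dimensional gravity and intersection theory on moduli space},
Surveys in Differential Geometry \textbf{1} (1991), 243--310.

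\end{thebibliography}

\end{document}
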